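# HIGH-DIMENSIONAL CLASSIFICATION UNDER ARBITRARY DEPENDENCE

Claude

*Autonomous unpublished manuscript*

Noise accumulation in high-dimensional classification is well understood for independent features and for several structured covariance models. We determine its effect when the joint distribution of the noise is unknown and unrestricted. Suppose that $p$ features carry weak, independent effects with cumulants $\kappa_2,\kappa_3,\ldots$, and that each class has $n$ observations. We show that, up to factors $p^{o(1)}$, classification is possible exactly when $\max_d\min(p,n^d)\,n^d\kappa_{d+1}^2$ is large. Below this boundary, every rule is as poor as random guessing for some Gaussian noise. Above it, one linear classifier, computable in polynomial time, has vanishing error under every dependence structure. Weak Gaussian effects are therefore useless in the worst case, whereas non-Gaussian effects of the same size can give perfect classification long before any single feature is identifiable. The optimal sample size has infinitely many phases. We also obtain the corresponding boundary for the two-sample test of means.

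**1. Introduction.** In many classification problems, each of a large number of features differs slightly between the classes, and the features depend on one another in ways that the sample cannot reveal. Bickel and Levina (2004) showed that Fisher's rule fails in this situation and that ignoring the correlations can be better. Fan and Fan (2008) showed that the resulting independence rule also fails once the errors in the estimated means accumulate, and they proposed to select features by their $t$-statistics. Their error bound requires the largest eigenvalue of the correlation matrix to be bounded. One pervasive latent factor violates this requirement.

Most later theory also restricts the dependence. For independent features, classification boundaries were found by Hall, Pittelkow and Ghosh (2008), Donoho and Jin (2008), Jin (2009) and Ingster, Pouet and Tsybakov (2009); see Moryoussef and Kipnis (2026) for several classes. Fan, Jin and Yao (2013) treated sparse precision matrices. Cai and Liu (2011) and Fan, Feng and Tong (2012) allow general covariances but need a sparse discriminant direction. Dobriban and Wager (2018) computed the error of ridge rules for dense random effects when $p$ is proportional to $n$. For the two-sample problem, the tests of Bai and Saranadasa (1996) and Chen and Qin (2010) impose trace conditions on the covariance. These results leave open what the best procedure can achieve when the effects are too weak to be selected and nothing is known about the dependence.

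This paper answers that question at the level of polynomial rates. With independent features, the cumulant $\kappa_{d+1}$ of the effects supplies a squared signal-to-noise ratio of order $p\,n^d\kappa_{d+1}^2$. The case $d=1$ is the quantity in Fan and Fan (2008). We prove that unknown dependence replaces $p$ in this expression by $\min(p,n^d)$. Second moments then no longer suffice, while cumulants of high order are unaffected.

For example, let every effect be $\pm p^{-1/4}$. With independent noise, any $n\to\infty$ is enough. Identifying individual effects takes $n\approx p^{1/2}$, and under arbitrary dependence no smaller power of $p$ would do if the effects were Gaussian. For the effects $\pm p^{-1/4}$, the necessary and sufficient sample size under arbitrary dependence is $p^{1/3+o(1)}$.

Our classifier treats the features as cases and regresses the new observation on polynomials of the training data. Our lower bound draws factor loadings from a distribution in growing dimension whose cumulant tensors are, to high accuracy, prescribed Gaussian arrays. Several ingredients have precedents. Linear regression across features is used to remove confounders [Wang et al. (2017)]. Efron (2010) expanded the effect of correlation in Hermite polynomials, and cumulants separate sources in independent component analysis [Comon (1994)]. We also use the least mean squares recursion with its energy inequality [Cesa-Bianchi, Long and Warmuth (1996)], unbiased correction of polynomials for measurement error [Stefanski (1989)], the tensor norms of Latała (2006) and the flow equation of Polchinski (1984).

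Section 2 gives the model and the lower bound. Section 3 constructs procedures that attain it. Section 4 derives the phase diagram for rare and weak effects, and Section 5 concludes. The proofs are in the Appendix.

**2. Impact of unknown dependence.** We observe $n$ vectors in $\mathbb R^p$ from each of two classes,

$$\mathbf Y_{1i}=\boldsymbol\mu+\boldsymbol\alpha/2+\boldsymbol\epsilon_{1i},\qquad \mathbf Y_{2i}=\boldsymbol\mu-\boldsymbol\alpha/2+\boldsymbol\epsilon_{2i},\qquad i=1,\ldots,n.\tag{2.1}$$

The vector $\boldsymbol\mu$ is unknown. The noise vectors are i.i.d. with an unknown law $F$ and are independent of $\boldsymbol\alpha$. Fix $C_0\ge3$, and let $\mathcal F$ be the class of all laws on $\mathbb R^p$ whose coordinates satisfy

$$E\epsilon_j=0,\qquad E\exp|\epsilon_j|\le C_0 .$$

Only the marginal distributions are restricted.

CONDITION 1. For a constant $c_0\in(0,1)$:

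(a) $p^{c_0}\le n\le p$.

(b) The effects $\alpha_1,\ldots,\alpha_p$ are i.i.d. from a law $G=G_p$ with mean zero, and $|\alpha_j|\le\tau/\sqrt n$, where $\tau=p^{-c_0}$.

Part (b) says that each effect is smaller than $n^{-1/2}$, the scale on which a $t$-statistic could find it. Let $\kappa_k$ be the $k$th cumulant of $G$, and define

$$I_d=\min(p,n^d)\,n^d\,\kappa_{d+1}^2,\qquad d=1,2,\ldots.\tag{2.2}$$

A new observation $\mathbf X$ comes from either class with probability $1/2$. Let $W(\hat\delta;\boldsymbol\mu,F)$ be the probability that a classifier $\hat\delta$ misclassifies it, averaged over $\boldsymbol\alpha$ and the training data, and put

$$W(\hat\delta)=\sup_{\boldsymbol\mu\in\mathbb R^p,\ F\in\mathcal F}W(\hat\delta;\boldsymbol\mu,F).$$

For a test $\psi$ of $\boldsymbol\alpha=\mathbf 0$ against effects drawn from $G$, let $R(\psi)$ be the sum of the two error probabilities, each maximized over $\boldsymbol\mu$ and $F$. All limits are as $p\to\infty$.

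THEOREM 1. *Assume Condition 1 and let $\gamma>0$.*

(i) *If $I_d=O(p^{-\gamma})$ for every fixed $d$, then $\inf_{\hat\delta}W(\hat\delta)\to1/2$.*

(ii) *If $nI_d=O(p^{-\gamma})$ for every fixed $d$, then $\inf_\psi R(\psi)\to1$.*

*Both conclusions hold even if $G$ is known, $\boldsymbol\mu=\mathbf 0$, and $F$ ranges only over the laws $N(\mathbf 0,\boldsymbol\Sigma)$ with $\boldsymbol\Sigma\succeq\mathbf I/2$ and $\max_j\Sigma_{jj}\le1$.*

Under Condition 1, $I_1=(n\kappa_2)^2\le\tau^4$. Any hope of classification therefore rests on the higher cumulants. In particular, suppose that $\alpha_j\sim N(0,\sigma^2)$ with $n\sigma^2\le p^{-c}$ for some $c>0$. Conditioning on $|\alpha_j|\le\sigma\log p$ changes the law of $\boldsymbol\alpha$, and each cumulant, by less than any power of $1/p$. Theorem 1 then shows that no rule beats random guessing. This is so even when $p\sigma^2\to\infty$, in which case knowing $\boldsymbol\alpha$ would give vanishing error for every $F\in\mathcal F$.

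**3. Noise removal by regression across features.** We construct a finite list of linear scores and choose among them by validation. Fix an integer $d_0$ and put $\ell=\lceil\log p\rceil$. The first $\lfloor n/2\rfloor$ pairs $(\mathbf Y_{1i},\mathbf Y_{2i})$ are used for training. The average of the next pair is denoted by $\hat{\boldsymbol\mu}$. The remaining pairs are used for validation.

For each $d\le d_0$, divide the training differences $\mathbf Y_{1i}-\mathbf Y_{2i}$ into $\ell$ batches. Each batch consists of $d$ groups of $m=\lfloor n/(2d\ell)\rfloor$ differences. Add an independent random sign $\pm1$ to every entry. Within a batch, let $Z_{jg}\in\mathbb R^m$ contain the resulting values of feature $j$ in group $g$. Define the tensor-valued polynomial

$$Z_j(t)=(Z_{j1}+t\mathbf 1_m)\otimes\cdots\otimes(Z_{jd}+t\mathbf 1_m)\in\mathbb R^{m^d}.$$

Given numbers $b_0=1,b_1,\ldots,b_{2d}$, put

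$$\hat\Psi_j=\sum_{k=0}^{2d}\frac{b_k}{k!}\,\partial_t^kZ_j(t)\Big|_{t=0},\qquad \hat H_j=\sum_{k=0}^{2d}\frac{b_k}{k!}\,\partial_t^k\{Z_j(t)Z_j(t)^\top\}\Big|_{t=0}.$$

The ideal coefficients are defined by

$$\sum_{k\ge0}b_kt^k/k!=1/E e^{t\alpha_1}.\tag{3.1}$$

They make $\hat\Psi_j$ and $\hat H_j$ unbiased for the values that $Z_j(0)$ and $Z_j(0)Z_j(0)^\top$ would take if $\alpha_j$ were zero.

For $\mathbf x\in\mathbb R^p$, start from $w_0=0$ and make one pass through the features:

$$w_j=w_{j-1}+\eta\,(x_j\hat\Psi_j-\hat H_jw_{j-1}),\qquad \eta=\frac1{\ell\max(p,m^d)}.\tag{3.2}$$

The score is $T(\mathbf x)=\langle\mathbf 1,w_p\rangle$, the sum of the entries of $w_p$. It is linear in $\mathbf x$.

Whatever the dependence, the part of $w_p$ produced by noise has squared length $O(\eta p)$. By sign symmetry, that length is spread evenly over $m^d$ directions. The cumulant $\kappa_{d+1}$, in contrast, moves $w_p$ along the single direction $\mathbf 1$.

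Since $G$ is unknown, we let each $m^{k/2}b_k$, $1\le k\le 2d$, range over the multiples of $p^{-d-2}$ in $[-\ell,\ell]$. The *candidates* are the scores $\pm T$ for all degrees $d\le d_0$, all batches and all such coefficients. Their number is polynomial in $p$.

A candidate $T$ assigns $\mathbf X$ to the first class if $T(\mathbf X-\hat{\boldsymbol\mu})>0$. Let $\hat\delta$ be the rule with the fewest validation errors.

For testing, divide the validation differences into $\ell^2$ groups of size $m_1=\lfloor n/(3\ell^2)\rfloor$. Let $\hat\psi$ reject if some candidate is strictly positive on at least three quarters of the group sums.

THEOREM 2. *Assume Condition 1 and let $\gamma>0$.*

(i) *If $\max_{d\le d_0}I_d\ge p^\gamma$, then $W(\hat\delta)\to0$.*

(ii) *If $\max_{d\le d_0}nI_d\ge p^\gamma$, then $R(\hat\psi)\to0$.*

The procedures use no knowledge of $G$, $F$ or $\gamma$, and they run in polynomial time for fixed $d_0$. Because $nI_d=O(p\tau^{2d})$, degrees above $1/c_0$ play no role. With $d_0=\lceil1/c_0\rceil$, Theorems 1 and 2 therefore match up to factors $p^{o(1)}$.

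**4. Sample size for rare and weak effects.** Suppose that $\alpha_j$ equals $\pm p^{-a}$ with probability $p^{-\beta}/2$ each, and is zero otherwise. Assume that $a>0$, $\beta\ge0$ and $2a+\beta<1$, so that $\|\boldsymbol\alpha\|\to\infty$. Define

$$\theta^*=\inf_{d=1,3,5,\ldots}\ \max\Big\{a+\frac{a+\beta}{d},\ \ 2a-\frac{1-2a-2\beta}{d}\Big\}.\tag{4.1}$$

THEOREM 3. *Let $n=\lfloor p^\theta\rfloor$ with $0<\theta\le1$. If $\theta<\theta^*$, then $\inf_{\hat\delta}W(\hat\delta)\to1/2$. If $\theta>\theta^*$, then some linear classifier computable in polynomial time has $W\to0$.*

When $a+\beta\ge1/2$, we have $\theta^*=2a$. This is the exponent at which the useful features become identifiable, so feature selection is optimal on this scale.

When $a+\beta<1/2$, we have $\theta^*<2a$. The infimum is attained at an odd integer nearest to $(1-a-\beta)/a$ on one side or the other, and every odd $d\ge3$ is the optimal degree on some region. In this case $\theta^*$ strictly exceeds $\max(0,4a+2\beta-1)$, the exponent needed by the nearest centroid rule under independent Gaussian noise. Table 1 gives examples.

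TABLE 1. *Exponent of the sample size when $\beta=0$*

| $a$ | Centroid rule, independent noise | Arbitrary dependence, $\theta^*$ | Optimal $d$ | Feature identification |
|---|---|---|---|---|
| 1/3 | 1/3 | 5/9 | 3 | 2/3 |
| 1/4 | 0 | 1/3 | 3 | 1/2 |
| 1/6 | 0 | 1/5 | 5 | 1/3 |
| 1/8 | 0 | 1/7 | 7 | 1/4 |

**5. Conclusion.** Unknown dependence reduces the number of features available to the cumulant of order $d+1$ from $p$ to $\min(p,n^d)$. This one rule gives the boundaries for classification and for two-sample testing, for every distribution of weak effects.

The results concern exponents, and we do not determine the error on the boundary. The effects must be i.i.d. and independent of the noise. The lower bound treats the marginal variances as unknown. With known moments, a score costs $O(pm^d)$ operations, but the grid used for adaptation is far too large for practical use.

## APPENDIX

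Constants, denoted by $C$ or implied by $O(\cdot)$, do not depend on $p$, $\boldsymbol\mu$ or $F$, and $p$ is taken sufficiently large. The Euclidean norm of a vector or tensor is $|\cdot|$.

Theorem 1 needs two lemmas. Let $T$ be a tensor of order $k$ on $\mathbb R^r$, and let $\mathcal P$ be a partition of its $k$ index positions into $q$ blocks. Let $\|T\|_{\mathcal P}$ be the supremum of $\langle T,X_1\otimes\cdots\otimes X_q\rangle$ over tensors $X_i$ indexed by the blocks, with $|X_i|=1$. Define

$$\|T\|_\diamond=\max_{\mathcal P}\,r^{q/2-1}\|T\|_{\mathcal P},$$

with $\|T\|_\diamond=|T|/r$ for scalars. For a polynomial, $\|\cdot\|_\diamond$ is the largest norm among its symmetric coefficient tensors. Symmetrization does not increase the norm.

LEMMA A.1. (a) *Contracting one position of $T$ with a vector $u$ multiplies $\|T\|_\diamond$ by at most $|u|/\sqrt r$. Taking a trace over two positions does not increase it.*

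(b) *Let $T$ and $T'$ have orders $k$ and $k'$. Contracting one position of $T$ with one position of $T'$ gives a tensor of norm at most $2^{k+k'}\|T\|_\diamond\|T'\|_\diamond$.*

(c) *If $\Gamma$ has fixed order $k$ and i.i.d. $N(0,1)$ entries, then $\|\Gamma\|_\diamond\le Cr^{(k-1)/2}$ with probability tending to one as $r\to\infty$.*

PROOF. For (a), regard $u$ or the identity matrix as one additional block. The identity matrix has Euclidean norm $\sqrt r$.

For (b), assume that both norms equal one. Consider a partition of the remaining positions with $q_1$ blocks inside $T$, $q_2$ blocks inside $T'$ and $q_3$ blocks meeting both. A unit tensor on a block of the last kind is a matrix from the positions in $T$ to those in $T'$. Splitting its singular values at $r^{-1/2}$ writes it as a matrix of operator norm at most $r^{-1/2}$ plus a matrix of nuclear norm at most $r^{1/2}$.

This gives $2^{q_3}$ terms. Take a term with $v$ factors of the second type and expand those factors into rank-one matrices, of total weight at most $r^{v/2}$. After $T$ is contracted with its $q_1+v$ unit tensors, what remains has Euclidean norm at most $r^{1-(q_1+v+1)/2}$. The same holds for $T'$ with $q_2$ in place of $q_1$. The two remainders are paired through an operator of norm at most $r^{-(q_3-v)/2}$. The product of these four bounds is $r^{1-(q_1+q_2+q_3)/2}$, as required.

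For (c), each block has at most $k-q+1$ positions. A product of $1/(2q)$-nets of the $q$ unit spheres therefore has at most $\exp(Cr^{k-q+1})$ points, and the maximum over it is at least $\|\Gamma\|_{\mathcal P}/2$. The Gaussian tail bound gives $\|\Gamma\|_{\mathcal P}\le Cr^{(k-q+1)/2}$. $\square$

Let $\phi$ denote the standard normal density in the relevant dimension. For a polynomial $K$ on $\mathbb R^r$, define polynomials $U_i[K]$ by the following identity of formal power series in $\lambda$:

$$\exp\{\lambda K(-\partial)\}\,\phi=\phi\,\exp\Big\{\sum_{i\ge1}\lambda^iU_i[K]\Big\}.\tag{A.1}$$

Formally, this is the density with cumulant generating function $|t|^2/2+\lambda K(t)$.

LEMMA A.2. *If $K$ has degree at most $D$, then $U_i[K]$ has degree at most $iD$. For $|u|\le3\sqrt r$, $k\ge0$ and unit vectors $e_1,\ldots,e_k$,*

$$|\partial_{e_1}\cdots\partial_{e_k}U_i[K](u)|\le C_{D,i}\,r^{1-k/2}\|K\|_\diamond^i .$$

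PROOF. For a polynomial $f$, we have $f(-\partial)\phi=\phi\,e^{-\nabla^2/2}f$, where $\nabla^2$ is the Laplacian. Hence $U_i[K]$ is the coefficient $U_i(1)$ of $\lambda^i$ in $U(t)=\log(e^{-t\nabla^2/2}e^{\lambda K})$ at $t=1$. The equation $\partial_tU=-(\nabla^2U+|\nabla U|^2)/2$ gives $U_1(t)=e^{-t\nabla^2/2}K$ and, for $i\ge2$,

$$U_i(t)=-\frac12\int_0^te^{-(t-t')\nabla^2/2}\sum_{j=1}^{i-1}\nabla U_j(t')\cdot\nabla U_{i-j}(t')\,dt'.$$

On polynomials of bounded degree, the exponential is a finite sum of iterated traces. Induction and Lemma A.1(a),(b) give the degree bound and $\|U_i[K]\|_\diamond\le C\|K\|_\diamond^i$. By Lemma A.1(a), the $k$th derivative tensor at $u$ satisfies the same bound. The partition into singletons gives the claim. $\square$

PROOF OF THEOREM 1. Put $h=1$ in part (i) and $h=n$ in part (ii), so that $hI_d=O(p^{-\gamma})$. We may assume that $\gamma\le1$. Let $D$ be the largest integer with $n^{D-1}\le p$. Since $2\le D\le1+1/c_0$, we may pass to a subsequence on which $D$ is constant. Set

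$$N=2n+1,\quad r=4N,\quad s=p^{-\gamma/4},\quad \rho=s\ell,\quad \delta=p^{-(1+\gamma)/2},$$

and let $J=\lceil3/c_0\rceil$ and $M=\max(J,\lceil16/\gamma\rceil)$. For a polynomial of bounded degree in two variables, $O(\cdot)$ refers to all its coefficients.

*Step 1: the prior.* Let $\Gamma_3,\ldots,\Gamma_D$ be independent tensors on $\mathbb R^r$, of orders $3,\ldots,D$, with i.i.d. $N(0,1)$ entries. Put

$$K(t)=\sum_{k=3}^Ds\,r^{-(k-1)/2}\langle\Gamma_k,t^{\otimes k}\rangle .$$

By Lemma A.1(c), $\|K\|_\diamond\le Cs$ with probability $1-o(1)$. Let $P_K$ be the law with density proportional to

$$\phi(u)\exp\Big\{\sum_{i\le M}U_i[K](u)\Big\}1\{|u|\le3\sqrt r\}.\tag{A.2}$$

Draw $v_1,\ldots,v_p$ from $P_K$ and $\tilde v_1,\ldots,\tilde v_p$ from $N(0,\mathbf I_r)$, independently given $K$, and set

$$\Sigma_{jk}=\tfrac121\{j=k\}+\frac{\langle v_j,v_k\rangle+\langle\tilde v_j,\tilde v_k\rangle}{36r}.$$

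With probability $1-o(1)$, this matrix belongs to the class in the theorem.

Change the signs of the observations from the second class. Append $\mathbf X$ in part (i), or one more noise vector in part (ii), and multiply everything by 6. The $N$ values of feature $j$ can then be represented as

$$\alpha_jy_\pm+Av_j+\tilde A\tilde v_j+\sqrt{18}\,g_j.\tag{A.3}$$

Here $A$ and $\tilde A$ are $N\times r$ matrices with i.i.d. $N(0,1/r)$ entries, and the $g_j$ are independent standard normal vectors. The sign $\pm$ denotes the hypothesis. In part (i), $y_\pm=3(1,\ldots,1,\pm1)^\top$. In part (ii), $y_+=3(1,\ldots,1,0)^\top$ and $y_-=0$. It suffices to show that the total variation distance between the two laws of the data tends to zero.

*Step 2: hiding the cumulants of order at most $D$.* With probability $1-o(1)$, the smallest singular values of $A$ and $\tilde A$ exceed $1/3$. Let $A^\dagger=A^\top(AA^\top)^{-1}$ and $z_\pm=A^\dagger y_\pm$. On that event $|z_\pm|\le C\sqrt n$ and $|z_+-z_-|\le C\sqrt h$. Hence, for fixed $k\ge2$,

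$$\big|\kappa_k(z_+^{\otimes k}-z_-^{\otimes k})\big|^2\le Ch\,n^{k-1}\kappa_k^2\le\frac{Cp^{-\gamma}}{\min(p,n^{k-1})}.\tag{A.4}$$

Define

$$\Delta(t)=\sum_{k=3}^D\frac{\kappa_k}{k!}\big(\langle z_+,t\rangle^k-\langle z_-,t\rangle^k\big).$$

By (A.4), adding $\Delta$ to $K$ shifts each $\Gamma_k$ by a tensor of Euclidean norm $O(s)$. Given $A$, the laws of $K$ and $K+\Delta$ are therefore at total variation distance $O(s)$.

Next let $\Omega=\tilde A\tilde A^\top$ and $\Omega_\pm=\Omega-\kappa_2y_\mp y_\mp^\top$. Both $\Omega_\pm$ are positive definite with probability $1-o(1)$, because $\kappa_2|y_\pm|^2=O(\tau^2)$. The density of $\Omega$ is proportional to $(\det\Omega)^{(r-N-1)/2}e^{-r\operatorname{tr}\Omega/2}$, and its extension by zero to all symmetric matrices is continuously differentiable. For a unit vector $e$, its logarithmic derivative in the direction $ee^\top$ is distributed as

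$$\frac r2\Big(\frac{r-N-1}{\chi^2_{r-N+1}}-1\Big),$$

whose mean absolute value is $O(\sqrt r)$. The matrix $\Omega_+-\Omega_-$ is deterministic and has nuclear norm $O(\kappa_2\sqrt{nh})$. Thus the laws of $\Omega_+$ and $\Omega_-$ are at distance $O(n\kappa_2\sqrt h)=O(\sqrt{hI_1})=o(1)$.

We can therefore couple a copy $(A,K,\Omega)$ under $+$ with a copy $(A,K',\Omega')$ under $-$ so that, with probability $1-o(1)$,

$$K'=K+\Delta,\qquad \Omega'_-=\Omega_+\succ0.$$

Let $\nu_\pm$ be the law of $\alpha_1z_\pm+\sqrt{\kappa_2}\,g_0z_\mp$, where $g_0$ is an independent $N(0,1)$ variable. Given the coupled variables, the vectors (A.3) are i.i.d. Their laws under the two hypotheses are the images of $P_K*\nu_+$ and $P_{K'}*\nu_-$ under one Markov kernel, namely $v\mapsto N(Av,\Omega_++18\mathbf I)$.

Write $H(f,f')=\|\sqrt f-\sqrt{f'}\|_2$. Since $H^2$ is subadditive over products of probability laws, it remains to prove that, with probability $1-o(1)$,

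$$H^2(P_K*\nu_+,\,P_{K'}*\nu_-)\le C\delta^2=o(1/p).\tag{A.5}$$

*Step 3: reduction to a plane.* Let $\Pi$ be the image under $A^\dagger$ of the span of $(1,\ldots,1,0)^\top$ and $(0,\ldots,0,1)^\top$. This plane contains $z_\pm$. It is uniformly distributed, and it is independent of $K$ and also of $K'$. Write $u=w+x$ with $w\in\Pi^\perp$ and $x\in\Pi$. Call $w$ *good for $K$* if $|w|\le2\sqrt r$ and, for all $i\le M$, the polynomial

$$q_i(x)=U_i[K](w+x)-U_i[K](w)$$

has coefficients at most $C\rho^i$ in absolute value, in orthonormal coordinates of $\Pi$.

Suppose that $\|K\|_\diamond\le Cs$. By Lemma A.2, the exponent in (A.2) is $O(sr)=o(r)$, so $P_K(|u|>2\sqrt r)$ is exponentially small in $r$. For a fixed vector $v\ne0$, the projection of $v$ on $\Pi$ is longer than $\ell|v|/(3\sqrt r)$ with probability $\{1-\ell^2/(9r)\}^{(r-2)/2}=o(p^{-4})$. Apply this to $u$ and to each $\nabla U_i[K](u)$, whose length is at most $Cs^i\sqrt r$.

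Outside the exceptional events, $|x|\le\ell$ and the projected gradients at $u$ have length at most $Cs^i\ell$. By Lemma A.2, all directional derivatives of order two or more are $O(s^i)$. The projected gradients at $w$ are therefore also $O(s^i\ell)$, and $w$ is good. By Markov's inequality, with probability $1-o(1)$,

$$P_K(w\text{ is good for }K,\ |x|\le\ell)\ge1-p^{-3}.$$

The same holds for $K'$. Hence both $P_K$ and $P_{K'}$ give mass at least $1-p^{-3}$ to

$$\mathcal R=\{w+x:\ w\text{ is good for }K\text{ or for }K',\ |x|\le\ell\},$$

which lies inside the ball of radius $3\sqrt r$.

*Step 4: comparison on one plane.* Let $w$ be good for $K$. The other case follows by exchanging the hypotheses and replacing $\Delta$ by $-\Delta$. Put $q_i'(x)=U_i[K'](w+x)-U_i[K](w)$. Up to a common positive factor, the two functions (A.2), restricted to $(w+\Pi)\cap\mathcal R$, are

$$f=\phi\exp\Big(\sum_{i\le M}q_i\Big)1\{|x|\le\ell\},\qquad f'=\phi\exp\Big(\sum_{i\le M}q_i'\Big)1\{|x|\le\ell\}.$$

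Every polynomial multiple of $\phi$ has a unique representation $e(-\partial)\phi$ with $e$ a polynomial. Define polynomials $e_i$ by

$$\phi\exp\Big(\sum_{i\ge1}\lambda^iq_i\Big)=\sum_{i\ge0}\lambda^ie_i(-\partial)\phi,$$

and define $e_i'$ in the same way from the $q_i'$. Then $e_0=1$ and $e_i=O(\rho^i)$ for $i\le M$. The operator $\Delta(-\partial)$ differentiates only along $\Pi$ and commutes with $K(-\partial)$. Thus (A.1) gives the exact identity

$$e_i'=\sum_{k=0}^ie_{i-k}\Delta^k/k!.$$

By (A.4), $\Delta=O(\rho)$. Hence $e_i'=O(\rho^i)$ and, on taking the formal logarithm, $q_i'=O(\rho^i)$ for $i\le M$. In particular, $\int f$ and $\int f'$ are both $1+o(1)$.

Put $e=\sum_{i\le M}e_i$, $e'=\sum_{i\le M}e_i'$ and $E_\Delta=\sum_{k\le M}\Delta^k/k!$. Then

$$e'=eE_\Delta+O(p^{-3}).\tag{A.6}$$

On the disc $|x|\le\ell$, both $|q_i(x)|$ and $|q_i'(x)|$ are at most $C(\rho\ell^D)^i$, and $(\rho\ell^D)^{M+1}=o(p^{-3})$. Together with the Gaussian tail bound outside the disc, this gives

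$$\|f-e(-\partial)\phi\|_1+\|f'-e'(-\partial)\phi\|_1=O(p^{-3}).$$

Let $m_\pm$ be the Taylor polynomial of degree $J$ of the moment generating function of $\nu_\pm$. The $k$th absolute moment of $\nu_\pm$ is $O(\tau^k)$, and $\tau^{J+1}\le p^{-3}$. Taylor's theorem for translations in $L^1$ yields

$$\|f*\nu_+-(em_+)(-\partial)\phi\|_1+\|f'*\nu_--(e'm_-)(-\partial)\phi\|_1=O(p^{-3}).\tag{A.7}$$

The laws $\nu_\pm$ have the same mean and covariance. Their cumulant generating functions differ by $\Delta$ plus terms of degree greater than $D$. By (A.4), the terms of degrees $D+1,\ldots,J$ are $O(\delta)$. The terms of degree greater than $J$ in $m_-E_\Delta$ are $O(\tau^{J+1})$. Therefore $m_+=m_-E_\Delta+O(\delta)$, and (A.6) gives $em_+-e'm_-=O(\delta)$.

The two approximations in (A.7) thus have the form $\phi\cdot(1+h_\pm)$. Here $h_\pm=O(\rho+\tau)$ are polynomials of bounded degree with $h_+-h_-=O(\delta)$. On the disc, $1+h_\pm\ge1/2$, so the restrictions of these approximations to the disc are at squared Hellinger distance $O(\delta^2)$. Their absolute integrals outside the disc are $O(p^{-3})$. Since $H^2$ is bounded by the $L^1$ distance, we obtain

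$$H^2(f*\nu_+,\,f'*\nu_-)\le C\delta^2\int f.\tag{A.8}$$

*Step 5: integration.* Convolution with $\nu_\pm$ preserves each plane $w+\Pi$, and (A.8) is unchanged when $f$ and $f'$ are multiplied by a common factor. Integrating over $w$ gives the same inequality for the two functions (A.2) restricted to $\mathcal R$. For nonzero $a,b\in L^2$,

$$\big\|a/\|a\|_2-b/\|b\|_2\big\|_2\le2\|a-b\|_2/\|a\|_2.$$

Hence the bound (A.5) holds with $P_K$ and $P_{K'}$ conditioned on $\mathcal R$. Removing the conditioning changes $H$ by $O(p^{-3/2})=O(\delta)$. This proves (A.5) and the theorem. $\square$

Both parts of Theorem 2 follow from the next lemma.

LEMMA A.3. *Fix $d\le d_0$ with $I_d>0$. There is a candidate $T^*$, whose index depends only on $G$ and the training noise, including the added signs, with the following property. Let $\mathbf x=y\boldsymbol\alpha+\boldsymbol\zeta$, where $0<|y|\le\sqrt m$, the vector $\boldsymbol\zeta$ is independent of $\boldsymbol\alpha$ and the training noise, and $\max_jE\zeta_j^2\le C$. Then*

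$$P\{yT^*(\mathbf x)\le0\}\le o(1)+\ell^C/(y^2I_d).$$

PROOF. Consider one batch, first with the ideal coefficients (3.1). Write $Z_{jg}=\alpha_j\mathbf 1_m+\xi_{jg}$, and let $\Xi$ denote all the $\xi_{jg}$.

Since $m$ is at least a power of $p$, Rosenthal's inequality with a large fixed moment shows the following. With probability $1-O(p^{-2})$, the noise vectors before the random signs are added have length at most $C\sqrt m$ for all $j$ and $g$. We condition on this event, so that $|\xi_{jg}|\le C\sqrt m$.

Differences of i.i.d. vectors are symmetric. The law of $\Xi$ is therefore invariant under

$$\xi_{jg}\mapsto\sigma_g\circ\xi_{jg}\quad\text{for all }j,g,\tag{A.9}$$

where $\sigma_1,\ldots,\sigma_d\in\{\pm1\}^m$ and $\circ$ is the entrywise product. The conditioning preserves this invariance. When we average over (A.9), the signs are uniform and $\sigma=\sigma_1\otimes\cdots\otimes\sigma_d$, so that $E\sigma\sigma^\top=\mathbf I$.

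*Step 1: decomposition.* Let $\Phi_j(t)=\bigotimes_g(\xi_{jg}+t\mathbf 1_m)$ and $\Psi_j=\Phi_j(0)$. For $L\subset\{1,\ldots,d\}$, let $\Psi_j^L$ be $\Psi_j$ with the factors in $L$ replaced by $\mathbf 1_m$. Thus $\Phi_j(t)=\sum_Lt^{|L|}\Psi_j^L$.

For a scalar-, vector- or matrix-valued polynomial $f(t)=\sum_kf_kt^k$ of degree at most $2d$, put

$$\mathcal Bf=\sum_kb_kf^{(k)}/k!,\qquad [f]=\sum_k|f_k|m^{-k/2}.$$

Then $\hat\Psi_j=(\mathcal B\Phi_j)(\alpha_j)$ and $\hat H_j=\{\mathcal B(\Phi_j\Phi_j^\top)\}(\alpha_j)$. Comparing coefficients of $\lambda$ for $f(t)=e^{\lambda t}$ shows that

$$E(\mathcal Bf)(\alpha_j)=f(0),\qquad E\,\alpha_j(\mathcal Bf)(\alpha_j)=\sum_{k\ge1}\kappa_{k+1}f_k.\tag{A.10}$$

The norm $[\,\cdot\,]$ is submultiplicative and $[\Phi_j]\le Cm^{d/2}$. Since $|\alpha_j|\le m^{-1/2}$, we also have

$$|b_k|+|\kappa_k|\le Cm^{-k/2},\qquad |y\alpha_j|\le1,\qquad |(\mathcal Bf)(\alpha_j)|\le C[f].\tag{A.11}$$

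Let $P_j=\mathbf I-\eta\Psi_j\Psi_j^\top$, which is a contraction because $\eta m^d\le1/\ell$. Let $Q_j=P_p\cdots P_{j+1}$ and $\chi_j=\sum_{L\ne\varnothing}\kappa_{|L|+1}\Psi_j^L$. The recursion (3.2) becomes

$$w_j=P_jw_{j-1}+\eta(\zeta_j\Psi_j+y\chi_j+e_j),$$

where

$$e_j=\zeta_j(\hat\Psi_j-\Psi_j)+y(\alpha_j\hat\Psi_j-\chi_j)-(\hat H_j-\Psi_j\Psi_j^\top)w_{j-1}.$$

By (A.10), $E(e_j\mid\Xi,\boldsymbol\zeta,\alpha_1,\ldots,\alpha_{j-1})=0$. Solving the recursion gives $T(\mathbf x)=yS+T_1+T_2$, with

$$S=\eta\sum_j\langle\mathbf 1,Q_j\chi_j\rangle,\qquad T_1=\eta\sum_j\zeta_j\langle\mathbf 1,Q_j\Psi_j\rangle,\qquad T_2=\eta\sum_j\langle\mathbf 1,Q_je_j\rangle.$$

*Step 2: the dependent noise.* We have $T_1=\langle\mathbf 1,w_p^0\rangle$, where $w_0^0=0$ and

$$w_j^0=w_{j-1}^0+\eta(\zeta_j-c_j)\Psi_j,\qquad c_j=\langle w_{j-1}^0,\Psi_j\rangle .$$

Since $\eta|\Psi_j|^2\le1$,

$$|w_j^0|^2-|w_{j-1}^0|^2\le\eta\{2(\zeta_j-c_j)c_j+(\zeta_j-c_j)^2\}\le\eta\zeta_j^2.$$

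The map (A.9) sends $w_p^0$ to $\sigma\circ w_p^0$. Hence

$$ET_1^2=E\langle\sigma,w_p^0\rangle^2=E|w_p^0|^2\le C\eta p.\tag{A.12}$$

*Step 3: stability.* Put $f_j(t)=\langle w_{j-1},\Phi_j(t)\rangle$. Let $E_j$ average over $\alpha_j$ and the sign vectors $\omega_{j1},\ldots,\omega_{jd}$ added to feature $j$. The vector $w_{j-1}$ does not depend on these variables. Let $B_j^2=E_j\langle w_{j-1},\Psi_j\rangle^2$.

Averaging $\langle w_{j-1},\Psi_j\rangle\prod_{g\in L}\langle\omega_{jg},\mathbf 1_m\rangle$ over the $\omega_{jg}$ with $g\in L$ gives $\langle w_{j-1},\Psi_j^L\rangle$. By the Cauchy–Schwarz inequality, $E_j\langle w_{j-1},\Psi_j^L\rangle^2\le m^{|L|}B_j^2$. Hence $E_j[f_j]^2\le CB_j^2$.

For the increment $u_j=x_j\hat\Psi_j-\hat H_jw_{j-1}$, relations (A.10) and (A.11) now give

$$E_j\langle w_{j-1},u_j\rangle\le C(1+|\zeta_j|)B_j-B_j^2,\qquad E_j|u_j|^2\le Cm^d(1+\zeta_j^2+B_j^2).$$

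Since $\eta m^d\to0$, it follows that $E_j|w_j|^2\le|w_{j-1}|^2-\eta B_j^2+C\eta(1+\zeta_j^2)$. Summation yields

$$\max_jE|w_j|^2\le C\eta p\le C,\qquad\sum_jE[f_j]^2\le Cp.\tag{A.13}$$

The same calculation with $x_j=0$ shows that, for every fixed $v$,

$$E_j|(\mathbf I-\eta\hat H_j)v|^2\le|v|^2.\tag{A.14}$$

*Step 4: the martingale term.* Put $a_j(t)=\langle\mathbf 1,Q_j\Phi_j(t)\rangle$, which depends only on $\Xi$. By (A.11),

$$|\langle\mathbf 1,Q_je_j\rangle|\le C[a_j](1+|\zeta_j|+[f_j]).$$

Under (A.9), the coefficient $\langle\mathbf 1,Q_j\Psi_j^L\rangle$ becomes $\langle\sigma,Q_j\tilde\Psi\rangle$, where $\tilde\Psi$ has factors $\sigma_g$ for $g\in L$ and $\xi_{jg}$ for $g\notin L$. Given $\Xi$ and $(\sigma_g)_{g\in L}$, this is a multilinear form in the remaining signs. Its coefficient tensor has norm at most $m^{|L|/2}|\tilde\Psi|\le Cm^{(|L|+d)/2}$.

By Khintchine's inequality, applied to one factor at a time, the $L^\ell$ norm of this form is at most $C\ell^{d/2}m^{(|L|+d)/2}$. Markov's inequality and a union bound show that

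$$\mathcal A=\{\max_j[a_j]^2\le C\ell^dm^d\}$$

has probability $1-O(p^{-2})$. This event depends only on $\Xi$. Orthogonality of martingale differences and (A.13) give

$$E(T_2^21_{\mathcal A})\le C\eta^2\ell^dm^dp\le C\ell^d\eta p.\tag{A.15}$$

*Step 5: the signal.* Write $S=\eta\sum_{L\ne\varnothing}\kappa_{|L|+1}S_L$ with $S_L=\sum_j\langle\mathbf 1,Q_j\Psi_j^L\rangle$. Let $S_*=\sum_j\langle\mathbf 1,Q_j\mathbf 1\rangle$ be the term with $L=\{1,\ldots,d\}$.

Clearly $S_*\le pm^d$, and (A.9) gives $ES_*=\sum_jE\operatorname{tr}Q_j$. Telescoping the product that defines $Q_j$ gives

$$\operatorname{tr}(\mathbf I-Q_j)\le\eta\sum_i|\Psi_i|^2\le Cm^d/\ell.$$

By Markov's inequality, $S_*\ge pm^d/2$ with probability at least $1/2$.

Now apply (A.9) with $\sigma_g=\pm\mathbf 1_m$. These $2^d$ maps leave every $Q_j$ unchanged, and they multiply $S_L$ by the product of the signs outside $L$. The average of $S$ over them is therefore $\eta\kappa_{d+1}S_*$. Consequently, with probability at least $2^{-d-1}$,

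$$\operatorname{sign}(\kappa_{d+1})\,S\ge\eta p\,m^d|\kappa_{d+1}|/2.\tag{A.16}$$

*Step 6: rounding and the choice of batch.* Replace the ideal coefficients by the nearest grid point. This changes $\hat\Psi_j$ and $\hat H_j$ by at most $Cp^{-d-2}m^d$ in norm. Let $D_j$ be the $L^2$ norm of the resulting change in $w_j$. By (A.13) and (A.14),

$$D_j\le D_{j-1}+Cp^{-d-2}(1+D_{j-1}).$$

Thus $D_p\le Cp^{-d-1}$. The mean squared change in the score is at most $m^dD_p^2\le C\eta p$.

Combine this with (A.12), (A.15) and Chebyshev's inequality. The rounded score differs from $yS$ by less than $|y|$ times the right side of (A.16), except with probability at most

$$O(p^{-2})+\frac{C\ell^d}{y^2\eta p\,m^{2d}\kappa_{d+1}^2}\le O(p^{-2})+\frac{\ell^C}{y^2I_d}.$$

Here we used $\eta p\,m^{2d}=\min(p,m^d)m^d/\ell$.

The event (A.16) depends only on the noise in its own batch. The batches are independent, so with probability $1-o(1)$ it holds in at least one of them. Let $T^*$ be the rounded score of the first such batch, or of the first batch if there is none, multiplied by $\operatorname{sign}(\kappa_{d+1})$. A union bound over the $\ell$ batches completes the proof. $\square$

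PROOF OF THEOREM 2. Choose $d\le d_0$ to maximize $I_d$.

(i) We have $\mathbf X-\hat{\boldsymbol\mu}=\pm\boldsymbol\alpha/2+\boldsymbol\zeta$, with $\boldsymbol\zeta$ as in Lemma A.3. The rule based on $T^*$ therefore has error $o(1)$. Condition on $\boldsymbol\alpha$, on $\hat{\boldsymbol\mu}$ and on the candidates. There are polynomially many candidates and at least $n/3$ independent validation pairs. By Hoeffding's inequality, all validation error rates are within $n^{-1/4}$ of the conditional error rates with probability $1-o(1)$. Hence the selected rule also has error $o(1)$. All bounds are uniform in $\boldsymbol\mu$ and $F$.

(ii) Under the null hypothesis, the group sums are independent and symmetric, and they are independent of the candidates. A given linear score is positive on three quarters of them with probability at most $e^{-\ell^2/8}$. A union bound shows that the size tends to zero.

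Under the alternative, a group sum divided by $\sqrt{m_1}$ has the form in Lemma A.3 with $y=\sqrt{m_1}\le\sqrt m$. Thus $T^*$ is positive on each group sum with probability $1-o(1)$. By Markov's inequality, the test rejects with probability $1-o(1)$. $\square$

PROOF OF THEOREM 3. The odd cumulants of $G$ vanish. For odd $d$, we have $|\kappa_{d+1}|\asymp p^{-\beta-(d+1)a}$. When $\beta>0$, this holds because the cumulant is asymptotic to the moment. When $\beta=0$, it holds because the Taylor coefficients of $\log\cosh t$ of positive even order are nonzero.

Let $\theta_d'$ and $\theta_d''$ be the two entries of the maximum in (4.1). For odd $d$,

$$I_d\asymp p^{\min\{2d(\theta-\theta_d'),\ d(\theta-\theta_d'')\}}.$$

Letting $d\to\infty$ in (4.1) shows that $\theta^*\le2a$. If $\theta<\theta^*$, then Condition 1 holds and $I_d=O(p^{-(\theta^*-\theta)})$ for every $d$. Theorem 1 applies.

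If $\theta^*<\theta\le2a$, choose $\tilde\theta\in(\theta^*,\theta)$ and an odd $d$ with $\max(\theta_d',\theta_d'')<\tilde\theta$. Theorem 2 applies to the first $\lfloor p^{\tilde\theta}\rfloor$ pairs.

Finally, let $\theta>2a$. Average the first $n-1$ differences and threshold each coordinate at $p^{-a}/2$. Rosenthal's inequality with a large fixed moment shows that this recovers $\mathbf s=\operatorname{sign}(\boldsymbol\alpha)$ with probability $1-o(1)$. With $\hat{\boldsymbol\mu}$ the average of the last pair,

$$\mathbf s^\top(\mathbf X-\hat{\boldsymbol\mu})=\pm p^{-a}|\mathbf s|^2/2+\mathbf s^\top\boldsymbol\zeta.$$

The first term is of order $p^{1-\beta-a}$. The entries of $\mathbf s$ are independent, centered and independent of $\boldsymbol\zeta$, so $E(\mathbf s^\top\boldsymbol\zeta)^2=O(p^{1-\beta})$. Since $2a+\beta<1$, the error tends to zero. $\square$
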